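\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qed}{\hfill$\square$}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Algebraic and Perturbation-Independent Decay of Quantum Fidelity in the Triangle Map}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove laws for the quantum Loschmidt echo in the triangle map, for which only numerical fits have been available. Let $N$ be the Hilbert space dimension and $\sigma=\epsilon/\hbar$ the perturbation strength. For Diophantine parameters, including those used in the numerical work, the fidelity of point sources has a power-law lower bound. The fitted laws $\exp(-c\sigma^2t^{1.7})$ and $\exp(-c\sigma t)$ therefore cannot persist at large $N$ and $t$. At strong perturbation the initial loss of fidelity of Gaussian packets is of order $t^2/\sqrt N$, instead of $\epsilon t^{2.5}$. When the drift of the map carries a weak noise, which may vanish in the limit, we find the decay exactly. It is $2/t^2$ for point sources, and $e^{\zeta^2}{\rm erfc}\,\zeta$ with $\zeta=t^2/(2\sqrt{\pi N})$ for Gaussian packets. Neither law depends on the perturbation strength, the parameters of the map, or the noise.
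\end{abstract}

\maketitle

\section{Introduction}

The response of a quantum evolution to a small change $H_0\to H=H_0+\epsilon H_1$ of its Hamiltonian is measured by the Loschmidt echo, or fidelity \cite{Peres84},
\be
M(t)=|\la\Psi_0|e^{iHt/\hbar}e^{-iH_0t/\hbar}|\Psi_0\ra|^2 .
\ee
When the classical motion is strongly chaotic, increasing $\epsilon$ leads from Gaussian decay, through golden-rule decay, to an exponential decay whose rate does not depend on $\epsilon$ \cite{JP01,JSB01,CT02,GPSZ06}. Regular motion gives perturbation-dependent power laws at long times \cite{JAB03,GPSZ06}.

The triangle map \cite{triangle} belongs to neither class. Nearby orbits separate only linearly, until a discontinuity comes between them. Casati {\it et al.} \cite{CPLL05} argued that its classical fidelity is a function of $\epsilon t^{5/2}$. Wang \cite{Wang08} computed the quantum fidelity and fitted three regimes in $\sigma=\epsilon/\hbar$:
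(i) $\exp(-c\sigma^2t^{1.7})$ at weak perturbation;
(ii) $\exp(-c\sigma t)$ at intermediate perturbation;
(iii) a function of $\epsilon t^{2.5}$ at strong perturbation.
Other work treats quantum--classical correspondence for observables \cite{DOW05}, spectral statistics and out-of-time-order correlators \cite{WBCW22}, and classical transport \cite{Horvat09,DE26}. To our knowledge, no law for the quantum fidelity of this map has been proved.

In this paper we obtain such laws without assuming ergodicity or mixing. For the map of Ref.~\cite{Wang08}, we show that the laws (i) and (ii) must give way to a slower decay, bounded below by a power of $t$ (Theorems \ref{th:point} and \ref{th:needle}). We also show that the initial decay at strong perturbation saturates in $\sigma$ and is quadratic in $t$ (Theorem \ref{th:gauss}). We then add a vanishingly weak noise to the drift and determine the decay exactly (Theorem \ref{th:noise}). The result is a perturbation-independent regime, like the Lyapunov regime of chaotic systems, in a system with no exponential instability. All four theorems are asymptotic, and they do not dispute the fits of Ref.~\cite{Wang08} within the windows computed there.

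Three earlier ideas are used. The dephasing representation of fidelity is due to Van\'{\i}\v{c}ek and Heller \cite{VH03}; see also \cite{WCL04,Vanicek04}. Perturbation-independent decay was traced to pairs of nearby orbits in \cite{JP01,Vanicek04}. The probability that a pair avoids the discontinuity was used heuristically for the classical fidelity in \cite{CPLL05}.

Section II defines the model and proves the dephasing representation for $t\ll N^{1/3}$. Section III contains the decay laws, and Section IV the conclusions. The letters $c,C$ denote positive constants that may change from line to line.

\section{Triangle map}

Write $|r|$ for the distance from $r$ to $2\pi\Z$. Its derivative $s(r)=\pm1$ jumps at the two {\it cusps} $r=0,\pi$. With $s_n=s(r_n)$, the map is
\be\label{map}
p_{n+1}=p_n+\alpha s_n+\beta_n,\qquad r_{n+1}=r_n+p_{n+1}\pmod{2\pi}.
\ee
The drift $\beta_n$ is a constant $\beta$, except in Sec.~III\,C. The present section holds for any sequence $\beta_n$, with absolute constants. The map is invertible and preserves area, so $(r_n,p_n)$ is uniformly distributed when $z=(r_0,p_0)$ is.

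We quantize as in Ref.~\cite{Wang08}. Let $N$ be even and $\hbar=2\pi/N$, and let $\hat r,\hat p$ have eigenvalues $\hbar j$ with $-N/2\le j<N/2$. The perturbation is $\alpha\to\alpha+\epsilon$, so the two propagators are
\be
U_n=e^{-i\hat p^2/2\hbar}e^{i(\alpha|\hat r|+\beta_n\hat r)/\hbar},\qquad U_n'=U_ne^{i\sigma|\hat r|}.
\ee
Then $M(t)=|\la\Psi_0|W|\Psi_0\ra|^2$, where $W=(U_{t-1}\cdots U_0)^\dagger U'_{t-1}\cdots U'_0$. We write $\ov M_P$ for the average over the $N$ point sources, that is, the eigenstates of $\hat r$. We write $\ov M_G$ for the average over Gaussian packets with equal widths in $r$ and $p$ and a uniformly distributed center.

For $\xi=(k,l)\in\Z^2$ let $(T_\xi\psi)(j)=e^{i\hbar k(j+l/2)}\psi(j+l)$, and put $\hat O(\xi)=N^{-1}{\rm tr}(T_\xi^\dagger O)$ for any operator $O$. The $T_\xi$ with $\xi$ in the box ${\cal B}=[-N/2,N/2)^2$ form an orthogonal basis. Hence $\sum_{\cal B}|\hat W|^2=1$, and $|\hat W|$ is $N$-periodic.

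Functions on the line are carried to the torus by $(\Pi f)(j)=\sqrt\hbar\sum_nf(\hbar j+2\pi n)$. For even $N$, the map $\Pi$ intertwines the two free evolutions. Let $\phi_z$ be the image of a normalized Gaussian with center $z$ and Wigner covariance matrix $\Gamma$. Then
\be\label{husimi}
\la\phi_z|O|\phi_z\ra=\sum_{\xi\in\Z^2}\hat O(\xi)\,e^{-\xi\cdot\Gamma\xi/2}\,e^{i\xi\cdot z}.
\ee
This standard identity \cite{BDB96} follows by taking Fourier coefficients of $|\phi_z\ra\la\phi_z|$. The $p_0$ integral selects the $l$th off-diagonal, and the sum in $\Pi$ unfolds the $r_0$ integral to the line.

The classical counterpart of $W$ is $g(z)=\exp(i\sigma\sum_{n=0}^{t-1}|r_n|)$, with Fourier coefficients $\hat g(\xi)$.

\begin{proposition}\label{prop}
With $\delta=\sqrt{\hbar t^3}+\sigma^2\hbar t^3$, one has $\sum_{\xi\in\Z^2}|1_{\cal B}(\xi)\hat W(\xi)-\hat g(\xi)|^2\le C\delta$.
\end{proposition}

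{\it Proof.} We may assume $\hbar t^3\le1$. Let $\varphi_0$ be the Gaussian on the line with center $z$ and $\Gamma=\frac\hbar2{\rm diag}(t,1/t)$. Obtain $\varphi_{n+1}$ from $\varphi_n$ by a kick and a free step, where the periodic potential is replaced by its affine piece at the center of $\varphi_n$. The center follows the orbit of $z$, and the position variance is $\frac\hbar2(t+n^2/t)$. With $w=\sqrt{\hbar t}$, it follows that
\[
|\varphi_n(r)|\le Cw^{-1/2}e^{-(r-r_n)^2/4w^2}\qquad(n\le t).
\]
Since $\hbar\le w\le1$, comparing sums with integrals gives $\|\Pi f\|\le C$ whenever $|f|\le w^{-1/2}e^{-(r-r_n)^2/8w^2}$.

Let $h_n$ be the distance from $r_n$ to the nearest cusp. The true and affine kicks agree within distance $h_n$ of $r_n$, and $|e^{i\sigma|r|}-e^{i\sigma|r_n|}|\le\sigma|r-r_n|$. Therefore
\begin{align*}
\|U_n\Pi\varphi_n-\Pi\varphi_{n+1}\|&\le Ce^{-h_n^2/8w^2},\\
\|U'_n\Pi\varphi_n-e^{i\sigma|r_n|}\Pi\varphi_{n+1}\|&\le Ce^{-h_n^2/8w^2}+C\sigma w .
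\end{align*}
Summing over $n$, with $\phi_z=\Pi\varphi_0$, gives
\[
\|(W-g(z))\phi_z\|\le C\min\Big(1,\sum_ne^{-h_n^2/8w^2}\Big)+C\sigma tw .
\]
Each $r_n$ is uniform, so the mean square over $z$ is at most $C(tw+\sigma^2t^2w^2)=C\delta$.

Put $Q(z)=\la\phi_z|W|\phi_z\ra$ and $q=\xi\cdot\Gamma\xi/2$. By Eq.~(\ref{husimi}), $\|\phi_z\|^2=1+O(e^{-cN/t})$, and the modes of $Q$ outside $\cal B$ have total weight $O(e^{-cN/t})$. Both errors are $O(\delta)$. Hence $\la|Q-g|^2\ra_z\le C\delta$, which compares $\hat We^{-q}$ with $\hat g$.

For a unit vector $\phi$, one has $1-|\la\phi|W|\phi\ra|^2\le\|(W-g)\phi\|^2$. So $1-\la|Q|^2\ra_z\le C\delta$, and
\[
\sum_{\cal B}|\hat W|^2(1-e^{-q})^2\le\sum_{\cal B}|\hat W|^2(1-e^{-2q})\le C\delta .
\]
This compares $\hat We^{-q}$ with $\hat W$. \qed

\medskip
Now consider the orbits of $z$ and $z+(y,v)$. Their separation $(y_n,v_n)$ obeys
\be\label{pair}
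v_{n+1}=v_n+2\alpha d_n,\qquad y_{n+1}=y_n+v_{n+1},\qquad d_n=\tfrac12[s(r_n+y_n)-s(r_n)].
\ee
We say that the pair {\it splits} at time $n$ if $d_n\ne0$. This happens when $r_n$ lies in one of two arcs of length $|y_n|$ next to the cusps. Define
\be
{\cal C}(y,v)=\la e^{i\sigma\Delta S}\ra_z=\sum_\xi|\hat g(\xi)|^2e^{i(ky+lv)},\qquad
\Delta S=\sum_{n=0}^{t-1}(|r_n+y_n|-|r_n|).
\ee
The semiclassical fidelities are
\be\label{sc}
M_P^{\rm sc}=\sum_k|\hat g(k,0)|^2=\int_{-\pi}^{\pi}\frac{dv}{2\pi}\,{\cal C}(0,v),\qquad
M_G^{\rm sc}=\sum_\xi|\hat g(\xi)|^2e^{-\hbar|\xi|^2/2}=\la{\cal C}(y,v)\ra ,
\ee
where in the last average $y$ and $v$ are independent centered Gaussians of variance $\hbar$.

The quantum averages are the same weighted sums with $1_{\cal B}\hat W$ in place of $\hat g$. This is exact for $\ov M_P$, and holds up to $O(e^{-cN})$ for $\ov M_G$ by Eq.~(\ref{husimi}). The triangle inequality and Proposition \ref{prop} give
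\be\label{compare}
\big|\sqrt{X}-\sqrt{X^{\rm sc}}\big|\le C\sqrt\delta\qquad\text{for } X=\ov M_P,\ \ \ov M_G,\ \ 1-\ov M_G .
\ee

\section{Regimes of fidelity decay}

\subsection{Weak and intermediate perturbation}

Call $(\alpha,\beta)$ Diophantine if, for some $\tau$ and all integers with $(n_1,n_2)\ne(0,0)$,
\be\label{dioph}
|n_1\alpha+n_2\beta+n_3\pi|\ge c\,(|n_1|+|n_2|)^{-\tau}.
\ee
Almost every pair is Diophantine. So is the pair $\alpha=\pi^2$, $\beta=(\sqrt5-1)\pi/2$ of Ref.~\cite{Wang08}. To see this, divide the linear form by $\pi$ and multiply by its conjugate under $\sqrt5\to-\sqrt5$. The result is $P(\pi)$, where
\[
P(X)=(n_1X+n_3)^2-n_2(n_1X+n_3)-n_2^2
\]
is a nonzero integer polynomial. Mahler \cite{Mahler} proved that, for nonzero integer polynomials of bounded degree, $|P(\pi)|$ is bounded below by a constant times a fixed negative power of the height of $P$. This gives (\ref{dioph}).

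\begin{theorem}\label{th:point}
Let $(\alpha,\beta)$ be Diophantine. There are constants $A,c,C$, depending only on $(\alpha,\beta)$, such that for $0<\sigma\le1$, $t\ge5$ and $N\ge C(t/\sigma)^{2A+3}$,
\be\label{floor}
\max_{t\le t'\le t+4}\ov M_P(t')\ge c\,(\sigma/t)^A .
\ee
\end{theorem}

For small $\sigma$ and large $N$, the laws (i) and (ii) thus fail once their exponents exceed $C\ln(1/\sigma)$. Golden-rule decay cannot persist either. The idea of the proof is that the fidelity amplitude, as a function of the source position, has a singularity that no other orbit can cancel.

\medskip
{\it Proof.} Use the coordinates $x=r_0$ and $u=r_1$. Then $M_P^{\rm sc}(t')=\la|f_{t'}|^2\ra_x$, where
\be\label{orbit}
f_{t'}(x)=\int\frac{du}{2\pi}\exp\Big(i\sigma\sum_{n=1}^{t'-1}|r_n|\Big),\qquad
r_n=nu-(n-1)x+\frac{n(n-1)}2\beta+\alpha\sum_{j=1}^{n-1}(n-j)s_j .
\ee
When an orbit falls on a cusp we allow both signs, and call each continuation a branch. A {\it vertex} is a point $(x,u)$ with a branch that meets cusps at two times $1\le a<b<t'$. Eliminating $u$ from Eq.~(\ref{orbit}) gives its abscissa,
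\be\label{vertex}
x=\frac{ab}2\beta+\frac{m\alpha+n\pi}{b-a},\qquad m,n\in\Z,\quad|m|\le Ct^3,\quad n\pi=br_a-ar_b .
\ee

{\it Step 1: smoothness between vertices.} For fixed $x$, the $\alpha$ coefficient of $r_n$ takes at most $n^2$ values. So at most $Ct^4$ values of $u$ lead to a cusp. On an $x$ interval free of vertices, these values are affine in $x$, have slopes in $[0,1)$, and keep their order. Between two of them the phase is affine in $(x,u)$, with coefficients $O(t^2)$. Each piece of the integral then has third derivative $O(t^6)$. Hence $|f_{t'}'''|\le Ct^{10}$ on the interval.

{\it Step 2: an isolated abscissa.} Take $a\ge3$ odd, $b=a+1$ and $t'\in\{a+2,a+3\}$. No other pair of times below $t'$ has product $ab$, because $a+2$ does not divide $a(a+1)$.

There are four vertices with times $(a,b)$ and $r_b=0$. They are labelled by $r_a\in\{0,\pi\}$ and $s_a=\pm1$, and are found by iterating backward. Their backward orbits meet no further cusp, since the $\beta$ coefficient of $r_{a-j}$ is $j(j+1)/2\neq0$. Let $x^*$ be the abscissa of the vertex with $r_a=0$, $s_a=1$.

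By Eqs.~(\ref{dioph}) and (\ref{vertex}), vertices with other times do not lie over $x^*$. Neither do those with $r_b=\pi$, for which $n$ has the opposite parity. The same equations show that every abscissa different from $x^*$ is at distance at least $ct^{-4\tau-1}$ from it.

Call $a$ {\it good} if the vertex with $r_a=0$, $s_a=-1$ does not lie over $x^*$. We claim that one of $a$ and $a+2$ is good. After $j$ backward steps, the two orbits with $r_a=r_b=0$ differ by $2\alpha e_j$. The integers $e_j$ do not depend on $a$, and they satisfy
\[
e_0=0,\qquad e_1=1,\qquad |e_{j+1}-2e_j+e_{j-1}|\le1 .
\]
If neither $a$ nor $a+2$ is good, then $e_a=e_{a+2}=0$, which forces $e_{a+1}=0$. The two orbits then agree at two consecutive times. By invertibility $e_1=0$, a contradiction.

We can therefore choose a good $a$ with $t\le a+2$ and $a+3\le t+4$.

{\it Step 3: the singularity.} Near a vertex over $x^*$, use the coordinates $X=r_a-r_a^*$ and $Y=r_b$, where $r_a^*$ is the cusp. The branch in question occupies a half-plane $\omega X>0$, with $\omega=\pm1$. There $x-x^*=bX-aY$, and the Jacobian is one.

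On this half-plane the integrand is $g_-+(g_+-g_-)1_{Y>0}$, with smooth $g_\pm$. On the other half-plane it is smooth. A smooth function on a half-plane contributes smoothly to $f_{t'}$, because the boundary is transverse to the lines of constant $x$. The same applies near every point that is not a vertex. So the singular contribution of the vertex is $I_h(x-x^*)/2\pi$, where $h=g_+-g_-$ is cut off smoothly and
\[
I_h(\rho)=\iint_{\omega X>0,\ Y>0}\delta_{\rm Dirac}(\rho-bX+aY)\,h\,dX\,dY .
\]
This function is continuous. Integration by parts in $X$ gives
\[
I_h'(\rho)=\frac{\omega}{ab}\,h(0,-\rho/a)\,1_{\rho<0}+\frac1b\,I_{\partial_Xh}(\rho).
\]
Thus $I_h'$ jumps at $0$ by $-\omega h(0,0)/ab$. If $h$ vanishes on $Y=0$, then $I_h''$ jumps by $\omega\,\partial_Yh(0,0)/a^2b$.

Let $G=\exp(i\sigma\sum_{n=1}^a|r_n|)$. For $t'=a+2$ we have $h=2iG\sin\sigma Y$. For $t'=a+3$ the last position at the vertex is $r_{b+1}=-r_a+\beta\pm\alpha$. With $\gamma_\pm=|\beta\pm\alpha|$, this gives $h(0,0)=GF$ if $r_a=0$, and $h(0,0)=GF'$ if $r_a=\pi$, where
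\[
F=e^{i\sigma\gamma_+}-e^{i\sigma\gamma_-},\qquad F'=e^{i\pi\sigma}\,\ov F .
\]
Let $G_0$ be the value of $\omega G$ at the vertex that defines $x^*$. Let $G_\pi$ be the sum of $\omega G$ over the vertices with $r_a=\pi$ that lie over $x^*$, if there are any. The jumps at $x^*$ are
\be\label{jumps}
[f_{a+2}'']=\frac{i\sigma}{\pi a^2b}(G_0+G_\pi),\qquad
[f_{a+3}']=-\frac{FG_0+F'G_\pi}{2\pi ab}.
\ee
They cannot both be small, because $(FG_0+F'G_\pi)-F'(G_0+G_\pi)=(F-F')G_0$, with $|G_0|=1$ and
\[
|F-F'|=4\Big|\sin\frac{\sigma(\gamma_+-\gamma_-)}2\,\cos\frac{\sigma(\gamma_++\gamma_--\pi)}2\Big|\ge c\sigma .
\]
Here we used $0<\gamma_\pm<\pi$, $\gamma_+\ne\gamma_-$ and $\sigma\le1$. So one of the two jumps has modulus at least $c\sigma^2t^{-3}$.

{\it Step 4: from the jump to the norm.} Suppose $0<|x-x^*|<\ell\le1$ contains no abscissa of a vertex. Apply Taylor's formula on each side of $x^*$, together with the equivalence of norms on quadratic polynomials. By Step 1, each jump in Eq.~(\ref{jumps}) is at most
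\[
C\big(\ell^{-5/2}\|f_{t'}\|_{L^2}+t^{10}\ell\big).
\]
Take $\ell=c\sigma^2t^{-\mu}$, with $\mu=\max(13,4\tau+1)$ and $c$ small. For one of the two times we get $M_P^{\rm sc}(t')\ge c\sigma^{14}t^{-6-5\mu}$. Equation (\ref{compare}) now gives the theorem with $A=6+5\mu$. \qed

\medskip
The exponent $A$ is large. It can be lowered to $2$, for all parameters, if the initial state has a random orientation in phase space. Let $\ov M_L$ be the fidelity averaged over line-like packets with uniform center and orientation, whose matrix $\Gamma$ has eigenvalues $1/2$ and $\hbar^2/2$.

\begin{theorem}\label{th:needle}
There is an absolute constant $c>0$ such that, for all $\alpha,\beta,\sigma$ and $t\ge1$ with $\delta\le c$,
\be
\ov M_L(t)\ge\frac{c}{(1+\sigma)t^2}.
\ee
\end{theorem}

{\it Proof.} A pair splits with probability at most $\sum_{n<t}|y+nv|/\pi$. If it does not split, then $|\Delta S|\le\sum_{n<t}|y+nv|$. Hence $1-{\rm Re}\,{\cal C}(y,v)\le(1+\sigma)\sum_{n<t}|y+nv|$. Averaging over Gaussian $y,v$ of variance $R^{-2}$ gives
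\[
\sum_\xi|\hat g(\xi)|^2(1-e^{-|\xi|^2/2R^2})\le C(1+\sigma)t^2/R .
\]
So three quarters of the weight of $\hat g$ lies in $|\xi|\le C(1+\sigma)t^2$. By Proposition \ref{prop}, half of the weight of $1_{\cal B}\hat W$ lies there too.

Equation (\ref{husimi}) gives $\|\phi_z\|\le C$ for these packets. For $\xi\in{\cal B}$, the angular mean of $e^{-\xi\cdot\Gamma\xi}$ is at least $c/(1+|\xi|)$. Parseval's identity then gives $\ov M_L\ge c\sum_{\cal B}|\hat W|^2/(1+|\xi|)$, and the claim follows. \qed

\subsection{Strong perturbation}

The law (iii) was fitted for Gaussian packets, and it gives an initial loss of fidelity proportional to $\epsilon t^{2.5}$. The semiclassical limit at fixed $\sigma$ behaves differently.

\begin{theorem}\label{th:gauss}
Let $\alpha/\pi$ be irrational and let $\beta$ be arbitrary. There is a function $0\le D_t(\sigma)\le Ct^2$ such that, for every $t$ and $\sigma$,
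\be
\limsup_{N\to\infty}\big|\sqrt N\,[1-\ov M_G(t)]-D_t(\sigma)\big|\le Ct^{7/4}.
\ee
Its mean value over $\sigma$ satisfies
\be\label{mean}
\frac{3t^2}{4\pi}-Ct\ \le\ \lim_{\Sigma\to\infty}\frac1\Sigma\int_0^\Sigma D_t(\sigma)\,d\sigma\ \le\ \frac{t^2}\pi+Ct .
\ee
The constants are absolute.
\end{theorem}

{\it Proof.} Let $r_k^\pm$ be the two branches that start on a cusp with momentum $p$ and $s_0^\pm=\pm1$. Put $\Delta_u=\sum_{k<u}(|r_k^+|-|r_k^-|)$ and
\be
D_t(\sigma)=\frac2\pi\sum_{n=0}^{t-1}\sqrt{1+n^2}\,\la1-\cos\sigma\Delta_{t-n}\ra ,
\ee
where the average is over both cusps and uniform $p$.

Fix $t$ and $\sigma$, and let $N\to\infty$ in $1-M_G^{\rm sc}=\la1-\cos\sigma\Delta S\ra$. Pairs that never split contribute $O(\hbar)$. A first split at time $n$ requires $r_n$ to lie in the two arcs determined by $y+nv$. This event has probability asymptotic to $\frac2\pi\sqrt{(1+n^2)/N}$, and on it $p_n$ is uniform.

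For all but finitely many $p_n$, the branches through the cusp meet no other cusp during the $t$ steps. So, with conditional probability tending to one, the event is indeed the first split, and $|\Delta S|$ tends to $|\Delta_{t-n}|$. Dominated convergence gives $\sqrt N(1-M_G^{\rm sc})\to D_t$. Since $\sqrt N\delta\to\sqrt{2\pi}\,t^{3/2}$, Eq.~(\ref{compare}) proves the first claim.

The mean of $1-\cos\sigma\Delta_u$ over $\sigma$ is one if $\Delta_u\ne0$, and zero otherwise. To prove Eq.~(\ref{mean}), it suffices to show that for almost every $p$ the zeros $u\ge2$ of $\Delta_u$ are at least four apart.

Put $d_k=(s_k^+-s_k^-)/2$. Then $\Delta_u$ equals $2p\sum_{k<u}kd_k$ plus a number from a fixed countable set. Outside a countable set of $p$, therefore, $\Delta_u=0$ implies $\sum_{k<u}kd_k=0$.

Suppose that $\Delta_u=\Delta_{u'}=0$ with $2\le u<u'\le u+3$. No nonempty signed sum of distinct members of $\{u,u+1,u+2\}$ vanishes, so $d_k=0$ for $u\le k<u'$. For $u\le k\le u'$ we obtain
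\[
r_k^+-r_k^-=2\alpha\sum_{j<k}(k-j)d_j=2\alpha Jk,\qquad J=\sum_{j<u}d_j .
\]
Here $J\ne0$, since two distinct orbits cannot merge. It follows that
\[
0=\Delta_{u'}-\Delta_u\equiv2\alpha J\sum_{u\le k<u'}ks_k^+\pmod{2\pi}.
\]
The last sum is a nonzero integer, which contradicts the irrationality of $\alpha/\pi$. \qed

\subsection{Exact laws at vanishing noise}

Now let the drifts $\beta_n$ be independent random variables. Assume that their density $\nu$, relative to the uniform probability measure on the circle, satisfies
\be
\kappa\le\nu\le1/\kappa .
\ee
The same realization is used in both evolutions, so the noise causes no loss of fidelity by itself. Instability remains linear for every realization. We write $\E$ for the average over the noise.

An example is a Lorentzian of half-width $\eta$, centered at $\beta$ and wrapped on the circle, for which $\kappa=\tanh(\eta/2)$. The next theorem allows $\eta\to0$. The classical limit may therefore be the noiseless map of Ref.~\cite{Wang08}. A joint limit of small noise and small $\hbar$ was studied for relaxation in Anosov maps in \cite{FNW06}.

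\begin{theorem}\label{th:noise}
Let $\alpha\notin\pi\Z$, $\kappa\ge t^{-1/100}$ and $t^{-1/100}\le\sigma\le t^{1/3}$. As $t\to\infty$,
\begin{align}
\E\,\ov M_P(t)&=\frac2{t^2}\big[1+O(t^{-1/30})\big]\qquad\text{if }N\ge t^8,\label{lawP}\\
\E\,\ov M_G(t)&=e^{\zeta^2}{\rm erfc}\,\zeta+O(t^{-1/8}+\sqrt\delta),\qquad\zeta=\frac{t^2}{2\sqrt{\pi N}} .\label{lawG}
\end{align}
The error constants depend only on $\alpha$.
\end{theorem}

Equation (\ref{lawP}) holds for every fixed $\sigma>0$, whether weak or strong. Equation (\ref{lawG}) describes the whole decay, which takes place at $t\sim N^{1/4}$. At such times $\delta\to0$, and for fixed $\sigma$ also $\epsilon t^{2.5}\to0$. The scaling function starts as $1-t^2/(\pi\sqrt N)$, which matches the upper value in the noiseless bound (\ref{mean}). Its tail is $2\sqrt N/t^2$.

\medskip
{\it Proof.} We show that only pairs which never split matter in $\E\,{\cal C}(y,v)$. Below, $\E$ includes the average over $z$, and ``negligible'' means $O(e^{-c\ln^2t})$. Put
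\[
\theta=|2\alpha|>0,\qquad\sigma_*=\min(\sigma,1),\qquad K=\kappa^{-3}\sigma_*^{-2}\ln^2t\le t^{1/20}\ln^2t .
\]
The separation $(y_n,v_n)$ is determined by the history before time $n$. Given that history, $r_n$ has density between $\kappa$ and $1/\kappa$. Hence
\be\label{rate}
\kappa|y_n|/\pi\le\Pr(d_n\ne0\mid\text{history})\le|y_n|/(\pi\kappa).
\ee
We realize each drift by tossing a coin. With probability $\kappa$ the drift is drawn uniformly, and otherwise from the remaining part of $\nu$.

{\it Step 1: distant pairs dephase.} Let $\cal E$ be the event $\sum_{n<t}y_n^2\le K$. Divide its complement into three disjoint events ${\cal E}_i$, determined by the path $(y_n)$, so that on ${\cal E}_i$ the times $n\equiv i\pmod3$ with $n\ge1$ contribute at least $K/4$ to the sum.

Fix $i$. Call such a time $n$ {\it free} if $\beta_{n-1},\beta_n,\beta_{n+1}$ are all drawn uniformly. Then $r_n,r_{n+1},r_{n+2}$ are independent and uniform, and later positions depend only on $r_{n+1},r_{n+2}$ and later drifts. Given the coins, the free positions are therefore independent of each other and of all other positions.

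Condition on the coins, the nonfree positions and all the $d_n$. This fixes the path $(y_n)$. The free $r_n$ remain independent, and each is uniform on the set where $d_n$ has its given value. If $d_n=0$, the increment $|r_n+y_n|-|r_n|$ equals $\pm y_n$ with equal probability. Otherwise it is uniform on $[-|y_n|,|y_n|]$.

The conditional mean of $e^{i\sigma\Delta S}$ thus has modulus $\prod q_n$. At a free time, $q_n=|\cos\sigma y_n|$ if $d_n=0$, and $q_n=|\sin\sigma y_n|/\sigma|y_n|$ otherwise. At other times $q_n=1$. For $0\le y\le\pi$,
\[
\Big(1-\frac y\pi\Big)|\cos\sigma y|+\frac y\pi\,\frac{|\sin\sigma y|}{\sigma y}\le1-c\sigma_*^2y^2 ,
\]
as one sees by treating $\sigma y\le1$ and $\sigma y>1$ separately. Given the history and the coins preceding its triple of drifts, $q_n$ therefore has mean at most $\exp(-c\kappa^3\sigma_*^2y_n^2)$. Successive conditioning gives
\[
\E\prod_{n\equiv i}q_n\,e^{c\kappa^3\sigma_*^2y_n^2}\le1 .
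\]
Hence $|\E[e^{i\sigma\Delta S};{\cal E}_i]|\le e^{-c\kappa^3\sigma_*^2K/4}$, which is negligible.

{\it Step 2: long runs without a split require close pairs.} For $R\ge4$,
\be\label{ap}
\frac1R\sum_{k=1}^R|y+kv|\ge c\min(1,|y|+R|v|).
\ee
To prove this, choose an integer $h\le R/2$ with $|hv|\ge c\min(1,R|v|)$, and sum the inequality $|y+kv|+|y+(k+h)v|\ge|hv|$ over $k\le R-h$. This bounds the mean below by $c\min(1,R|v|)$. Also $|y|$ is at most the mean plus $R|v|$, and (\ref{ap}) follows.

Take $R=\lceil t^{3/4}\rceil$. By Eqs.~(\ref{rate}) and (\ref{ap}), outside an event of negligible probability, every time $n$ followed by $R$ steps without a split satisfies
\be\label{close}
|y_n|\le K/R,\qquad|v_{n+1}|\le K/R^2 .
\ee
Similarly, let ${\cal Q}=\{(y,v):|y|+t|v|\le K/t\}$. A pair starting outside $\cal Q$ avoids splitting up to time $t/2$ only with negligible probability.

{\it Step 3: splitting is rare on $\cal E$.} Call $n$ {\it fast} if $|v_n|\ge\theta/2$. Since $v_n=y_n-y_{n-1}$, there are at most $CK$ fast times on $\cal E$. A split at $n$ makes $n$ or $n+1$ fast. So some $K_1=CK$ bounds both the number of fast times and the number of splits. If a split occurs on $\cal E$, one of the following two cases must hold.

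(a) The first split occurs in the last $K_1R+1$ steps. Up to a negligible event, $(y,v)\in{\cal Q}$, so $|y_n|\le K/t$ until that split. By Eq.~(\ref{rate}), the probability is at most
\[
CK_1R\,\frac{K}{\kappa t}\le CK^2\kappa^{-1}t^{-1/4}=O(t^{-1/8}).
\]

(b) Some split, at a time $n$, is followed by $R$ steps without a split. Up to a negligible event, Eq.~(\ref{close}) holds. Then $n$ is fast, and it is one of the first $K_1$ fast times. Whether a time is fast is known from the history, so Eq.~(\ref{rate}) bounds the probability by $CK_1K/(\kappa R)$. Moreover $v_{n+1}=v+2\alpha j$ for some integer $|j|\le K_1$. The initial $v$ must therefore lie in a fixed set $\cal V$ of measure at most $CK^2/R^2$.

{\it Step 4: pairs that never split.} Outside $\cal Q$ these are negligible. For $(y,v)\in{\cal Q}$ they lie in $\cal E$, and their contribution is $c_t$, where
\[
c_n=\E\prod_{k<n}f_k(r_k),\qquad f_k(r)=1\{s(r+y_k)=s(r)\}\,e^{i\sigma y_ks(r)},\qquad y_k=y+kv .
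\]
With $\lambda=(1+\sigma)K/t$, the uniform averages over $r$ satisfy
\[
\la|f_k-1|\ra\le\lambda,\qquad\la f_k\ra=(1-|y_k|/\pi)\cos\sigma y_k=e^{-|y_k|/\pi}+O(\lambda^2).
\]

Let $L=\lceil\kappa^{-2}\ln^2t\rceil$. In $c_{n+1}-c_n=\E[(f_n-1)\prod_{k<n}f_k]$, delete the factors with $k\ge n-L$. By the density bound, this costs at most $L\lambda^2/\kappa$.

Two successive uniform drifts make $(r,p)$ exactly uniform, and each pair of steps has probability $\kappa^2$ of doing so. Given the history before time $n-L$, the position $r_n$ is therefore uniform up to a negligible error. The remaining expression is thus $c_{n-L}\la f_n-1\ra$ up to a negligible error, where $c_j=1$ for $j\le0$. Also $|c_{n-L}-c_n|\le L\lambda$.

Since $L/\kappa\le2K$, we get $c_{n+1}=c_n\la f_n\ra+O(K\lambda^2)$. Iterating,
\[
c_t=e^{-\Lambda}+O(tK\lambda^2)=e^{-\Lambda}+O(t^{-1/8}),\qquad\Lambda=\frac1\pi\sum_{n<t}|y+nv| .
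\]
By Eq.~(\ref{ap}), $e^{-\Lambda}$ is negligible outside $\cal Q$.

{\it Step 5: integration.} Combining the steps gives, for all $(y,v)$,
\be\label{master}
|\E\,{\cal C}(y,v)-e^{-\Lambda}|\le Ct^{-1/8}1_{\cal Q}(y,v)+CK^2\kappa^{-1}t^{-3/4}1_{\cal V}(v)+Ce^{-c\ln^2t}.
\ee

For point sources, put $y=0$ and integrate over $v$. On $\cal Q$ we have $\Lambda=|v|t(t-1)/2\pi$, so the main term is $2/[t(t-1)]$ up to a negligible error. The errors in Eq.~(\ref{master}) integrate to
\[
O(Kt^{-17/8}+K^4\kappa^{-1}t^{-9/4})=O(t^{-2-1/30}).
\]
For $N\ge t^8$ we have $\delta=O(t^{-5/2})$. Equation (\ref{compare}) and Minkowski's inequality then give Eq.~(\ref{lawP}).

For Gaussian packets we may assume $\hbar t^3\le1$, since otherwise $\delta>1$. Apart from a negligible set of $(y,v)$, we have $\Lambda=|v|t^2/2\pi+O(t|y|+t|v|)$, and the last term has mean $O(t^{-1/2})$. Finally,
\[
\int\frac{dv}{\sqrt{2\pi\hbar}}\,e^{-v^2/2\hbar-|v|t^2/2\pi}=e^{\zeta^2}{\rm erfc}\,\zeta .
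\]
Equations (\ref{master}) and (\ref{compare}) give Eq.~(\ref{lawG}). \qed

\section{Conclusions and Discussions}

For the noiseless triangle map we have proved that, in the semiclassical limit, neither exponential nor stretched exponential decay of the point-source fidelity can persist for $0<\sigma\le1$. For randomly oriented line-like packets the fidelity stays above $c/t^2$ up to times of order $N^{1/3}$. For Gaussian packets, the initial loss averaged over strong perturbations is between $3/4$ and $1$ times $t^2/(\pi\sqrt N)$, to leading order. With vanishingly weak noise, the decay is given exactly by Eqs.~(\ref{lawP}) and (\ref{lawG}).

One mechanism lies behind the exact laws. Two nearby orbits keep their relative phase until a cusp separates them, and then lose it. The perturbation controls how quickly the phase is lost. The geometry controls how long the pair stays together, and this longer time scale sets the decay. This is why $\sigma$ drops out.

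Several questions remain open. We have not proved Eqs.~(\ref{lawP}) and (\ref{lawG}) at exactly zero noise, nor any long-time upper bound on the noiseless fidelity. We conjecture that both laws hold for typical constant parameters. We have not described the transient that precedes the algebraic law at small $\sigma$. Our semiclassical estimate also stops at $t\sim N^{1/3}$, so it does not reach the slow tail seen in Ref.~\cite{Wang08} for $140<t<1000$ and $N=2^{17}$.

At $t\sim N^{1/4}$ that estimate requires $\sigma\ll N^{1/8}$, which is only about $4.4$ for $N=2^{17}$. The values $\sigma=2$ to $10$ used in Ref.~\cite{Wang08} may thus lie in a crossover. A direct test would be to increase $N$ at fixed $\sigma$ and plot $\ov M_G$ against $t^2/\sqrt N$, since Eq.~(\ref{lawG}) has no adjustable parameter.

\end{document}
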